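\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\CT}{$2\textsc{p}\mathrm{CT}_{n,t,\epsilon}$}
\newcommand{\CTs}{$2\textsc{p}\mathrm{CT}_{n,t,\epsilon}^{\gamma}$}

\begin{document}

\title{Quantum Communication Complexity of Distribution Testing:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belovs, Castellanos, Le Gall, Malod and Sherstov (2020) proved that two players, each holding $t$ classical samples from a distribution over $[n]$, can test whether their distributions are equal or $\epsilon$-far with $\tilde O(n/(t\epsilon^2)+1)$ qubits of communication, provided that one distribution has low $l_2$-norm. Their proof combines the analysis of a classical $l_2$-tester with a quantum algorithm for frequency moments. We give a short proof from first principles. The players write their sample counts in unary and compare the two strings by alternating two reflections. The argument never uses the $l_2$-norm, so the bound holds for all distributions, which answers the open question of that paper. We also give a direct proof of the matching lower bound.
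\end{abstract}

\section{Introduction}

\paragraph{Background.}
In the two-party closeness testing problem \CT{}, Alice receives $t$ independent samples from a distribution $p$ over $[n]$, and Bob receives $t$ independent samples from a distribution $q$ over $[n]$. They must distinguish $p=q$ from $\|p-q\|_1\ge\epsilon$. As in all earlier work on this problem, the number of samples is assumed to satisfy
\begin{equation}\label{ic}
t\ge C\max\big(n^{2/3}\epsilon^{-4/3},\ \sqrt n\,\epsilon^{-2}\big)
\end{equation}
for a sufficiently large universal constant $C$. Up to the value of $C$, this is necessary even with unlimited communication~\cite{CDVV14}.

Andoni, Malkin and Nosatzki~\cite{AMN19} introduced the problem and solved it with $\tilde O(n^2/(t^2\epsilon^4)+1)$ classical bits. Belovs, Castellanos, Le Gall, Malod and Sherstov~\cite{BCLMS20} studied the restriction \CTs{}, in which it is promised that $\min(\|p\|_2,\|q\|_2)\le\gamma t\epsilon^2/n$. Their main theorem says that $\tilde O(n/(t\epsilon^2)+1)$ qubits suffice when $\gamma$ is below an absolute constant. They asked whether this remains true for larger $\gamma$.

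\paragraph{Our results.}
We give a simpler proof of their main theorem, and the proof turns out not to need the promise.

\begin{theorem}\label{th:main}
The problem \CT{} can be solved with probability at least $0.9$ by a quantum protocol that exchanges
\[
O\Big(\Big(\frac{n}{t\epsilon^2}+1\Big)\log(nt)\Big)
\]
qubits and uses neither prior entanglement nor shared randomness. In particular, the same holds for \CTs{} for every $\gamma>0$.
\end{theorem}

We also reprove their lower bound, and obtain its dependence on $\epsilon$.

\begin{theorem}\label{th:lb}
Let $0<\epsilon\le1/2$, $0<\gamma\le1$ and $t\le10^{-6}\gamma^2n$. Every quantum protocol that solves \CTs{} with probability at least $2/3$, with or without prior entanglement, exchanges $\Omega\big(\gamma^2n/(t\epsilon^2)\big)$ qubits.
\end{theorem}

Increasing $\gamma$ only weakens the promise. Hence for $\epsilon=1/2$, $\gamma=\Omega(1/\sqrt{\log n})$ and $t\le n/\log^2n$ we get $\Omega(n/(t\log n))$, which gives Theorem~2 of~\cite{BCLMS20}. The proofs of our two theorems are independent of each other.

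\paragraph{Overview of our main techniques.}
The protocol of~\cite{BCLMS20} estimates the $l_2$-distance between the players' vectors of sample counts. Its correctness is imported from~\cite{AMN19}, and rests on a reduction from $l_1$ to $l_2$, a preliminary estimate of the two norms, and a variance analysis under Poisson sampling. Its cost is imported from Montanaro's quantum version~\cite{Mon16} of the Alon--Matias--Szegedy sketch~\cite{AMS99}, which in turn rests on quantum mean estimation and amplitude estimation.

All of this can be dropped by using the $l_1$-distance between the count vectors. One sample moves this distance by at most $2$, so it is concentrated whatever $p$ and $q$ are. Once the counts are written in unary it is a Hamming distance, and this helps twice. First, its expected excess over a locally computable baseline becomes a sum of squares, which one application of the Cauchy--Schwarz inequality bounds from below. Second, the excess can be turned into the inner product of two quantum states, and deciding whether that inner product is close to zero is a computation in a plane. The only outside facts used for Theorem~\ref{th:main} are the inequalities of Markov, Chebyshev, Cauchy--Schwarz and McDiarmid.

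The lower bound of~\cite{BCLMS20} passes through a reduction of~\cite{AMN19} from a Gap-Hamming problem and an extension of the pattern matrix method~\cite{She11}. We work with the samples directly. We interpolate linearly between an ``equal'' and a ``far'' input distribution, and apply Bernstein's inequality to the acceptance probability.

\paragraph{Relation with earlier work.}
The $l_1$-statistic is, up to a symmetrization, the one of Diakonikolas, Gouleakis, Kane, Peebles and Price~\cite{DGKPP21}, who proved its expectation gap and its concentration in the one-party setting. Canonne and Sun~\cite{CS22} reproved the gap with characteristic functions; see also~\cite[Lemma~S.10]{Kim26}. The sum-of-squares identity~\eqref{eq:squares} is the classical relation between the energy and Cram\'er distances~\cite{SR13}. Measuring Hamming distance by sparse random parities is due to Kushilevitz, Ostrovsky and Rabani~\cite{KOR00}. Doriguello and Montanaro~\cite{DM19} stored such parities in quantum fingerprints~\cite{BCWW01} and compared them by swap tests. We compare them by Grover iterations~\cite{Gro96}, distributed as in~\cite{BCW98} and stopped at a random time as in~\cite{BBHT98}. What we add is the short proof of the gap in Section~\ref{sub:gap}, and the observation that this statistic need only be computed to relative accuracy about $\min(t\epsilon^2/n,1)$.

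In the lower bound, masking light elements by common heavy ones is the standard construction~\cite{BFRSW13,CDVV14,AMN19}. Truncating the acceptance probability of a quantum protocol to a low-degree polynomial is Razborov's idea~\cite{Raz03}, and our operator norm bound is a complex form of the tensorization of maximal correlation~\cite{Wit75}.

\paragraph{Open problem.}
For constant $\gamma$ and in the range of Theorem~\ref{th:lb}, our two bounds differ by a factor $O(\log n)$. We do not know whether this factor is needed.

\section{Preliminaries}

\subsection{Definitions and Notations}

We use the standard two-party quantum model, in which local computation is free. Success probabilities are taken over both the samples and the protocol. We may assume $\epsilon\le2$. For bit strings, $\|x-y\|_1$ is the Hamming distance. We make no attempt to optimize constants.

McDiarmid's inequality~\cite{McD89} states that if $Z$ is a function of $r$ independent random variables, and changing any one of them changes $Z$ by at most $b$, then
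\[
\Pr\big[|Z-\E Z|\ge s\big]\le2\exp\big(-2s^2/(rb^2)\big)\qquad\text{for all } s>0.
\]

\subsection{DGKPP~\cite{DGKPP21} Estimator}

Let $m=\lfloor t/2\rfloor$. Alice forms two disjoint batches of $m$ samples, with occurrence vectors $X$ and $X'$. Thus $X_i$ is the number of times $i$ occurs in her first batch. Bob obtains $Y$ and $Y'$ in the same way. Put
\[
h=\tfrac12\big(\|X-X'\|_1+\|Y-Y'\|_1\big),\qquad Z=\|X-Y\|_1-h.
\]
The \emph{unary encoding} of $X$ is the string $x\in\{0,1\}^{nm}$ whose bit $(i,k)$, for $i\in[n]$ and $0\le k<m$, is $1$ exactly when $X_i>k$. If $y$ is the unary encoding of $Y$, then $\|x-y\|_1=\|X-Y\|_1$.

\section{Quantum Protocol}

This section proves Theorem~\ref{th:main}.

\subsection{Description of the Whole Protocol}

Set
\[
n'=\max(n,m\epsilon^2),\qquad \alpha=\frac{m\epsilon^2}{n'}\le1,\qquad \ell=\min\big(m,\sqrt{n'm}\big).
\]
Here $\ell$ is the scale of $h$, and $\alpha$ is the relative accuracy that we need. We use two lemmas, proved in the next two subsections.

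\begin{lemma}\label{lem:gap}
If $p=q$, then $\E Z=0$. If $\|p-q\|_1\ge\epsilon$, then $\E Z\ge\alpha\ell/15$.
\end{lemma}

\begin{lemma}\label{lem:ham}
Let $\beta=10^{-4}$. Suppose that Alice holds $x\in\{0,1\}^N$, Bob holds $y\in\{0,1\}^N$, and both know numbers $L>0$, $h\in[0,L]$ and $\delta\in(0,1]$. With $O(\delta^{-1}\log(2N/\delta))$ qubits and error probability at most $0.08$, they can distinguish
\[
\text{\rm(a)}\ \ \big|\|x-y\|_1-h\big|\le\beta\delta L\qquad\text{from}\qquad\text{\rm(b)}\ \ \|x-y\|_1-h\ge\delta L.
\]
\end{lemma}

\begin{algorithm}[H]
\caption{\bf Quantum Protocol for Closeness Testing}
\begin{algorithmic}[1]
\State Fix $L=200\ell$ and $\delta=\alpha/6000$, so that $\delta L=\alpha\ell/30$.
\State The players exchange $\|X-X'\|_1$ and $\|Y-Y'\|_1$ and compute $h$. If $h>L$, they output ``FAR''.
\State Otherwise they apply Lemma~\ref{lem:ham} to the unary encodings of $X$ and $Y$. They output ``SAME'' on answer (a) and ``FAR'' on answer (b).
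\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $\|X-X'\|_1\le2m$. Since $\E(X_i-X_i')^2\le2mp_i$, we also have $\E\|X-X'\|_1\le\sum_i\sqrt{2mp_i}\le\sqrt{2nm}$. The same holds for Bob, so $\E h\le2\ell$. By Markov's inequality, $\Pr[h>L]\le0.01$.

Changing one of the $4m$ samples changes $Z$ by at most $3$. By McDiarmid's inequality,
\[
\Pr\big[|Z-\E Z|\ge\beta\delta L\big]\le2\exp\big(-\Omega(\alpha^2\ell^2/m)\big).
\]
The quantity $\alpha^2\ell^2/m$ equals $\min(m^3\epsilon^4/n^2,\,m^2\epsilon^4/n)$ if $n'=n$, and $\min(m,m\epsilon^2)$ otherwise. By~\eqref{ic} it is at least $C/12$ in both cases. So for large $C$ this probability is also at most $0.01$.

Suppose that neither bad event occurs. By Lemma~\ref{lem:gap}, if $p=q$ then $|Z|\le\beta\delta L$, which is case (a). If $\|p-q\|_1\ge\epsilon$ then $Z\ge2\delta L-\beta\delta L\ge\delta L$, which is case (b). The total error probability is at most $0.01+0.01+0.08=0.1$.

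Step 2 costs $O(\log t)$ bits. In Step 3 we have $N=nm$ and $1/\delta=O(n/(t\epsilon^2)+1)$, which is $O(\sqrt n)$ by~\eqref{ic}. This gives the stated cost.
\end{proof}

\subsection{Expectation Gap}\label{sub:gap}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $F_{ik}=\Pr[X_i>k]$ and $G_{ik}=\Pr[Y_i>k]$. Two independent bits with means $F$ and $G$ differ with probability $F+G-2FG$. Applying this to each bit of the unary encodings of $X,X',Y,Y'$ gives
\begin{equation}\label{eq:squares}
\E Z=\sum_{i,k}(F_{ik}-G_{ik})^2.
\end{equation}
This vanishes when $p=q$. For the second claim, we find a small set of pairs $(i,k)$ on which the differences $|F_{ik}-G_{ik}|$ have a large sum.

Fix $i$. Start with $m$ independent coins of bias $q_i$, and change their biases to $p_i$ one at a time. Let $S_j$ be the number of heads among the other $m-1$ coins at the $j$-th change. That change adds $(p_i-q_i)\Pr[S_j=k]$ to the probability of seeing more than $k$ heads. Hence
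\[
|F_{ik}-G_{ik}|=|p_i-q_i|\sum_{j=1}^m\Pr[S_j=k].
\]
Each $S_j$ has variance at most $m(p_i+q_i)$, and its mean lies in the interval with endpoints $(m-1)p_i$ and $(m-1)q_i$. Let $W_i$ be the set of $k\in\{0,\dots,m-1\}$ within distance $2\sqrt{m(p_i+q_i)}$ of this interval. Chebyshev's inequality gives $\Pr[S_j\in W_i]\ge3/4$ for every $j$. Therefore
\[
\sum_{k\in W_i}|F_{ik}-G_{ik}|\ge\tfrac34\,m|p_i-q_i|,\qquad |W_i|\le1+m|p_i-q_i|+4\sqrt{m(p_i+q_i)}.
\]
Write $D=m\|p-q\|_1$. Since $\sum_i\sqrt{p_i+q_i}\le\sqrt{2n}$, we have $\sum_i|W_i|\le n+D+6\sqrt{nm}$. The Cauchy--Schwarz inequality over the pairs $(i,k)$ with $k\in W_i$ now yields
\[
\E Z\ge\frac9{16}\cdot\frac{D^2}{n+D+6\sqrt{nm}}.
\]
The right side increases with $D$, so we may replace $D$ by $m\epsilon$. Using $n\le n'$ and $m\epsilon\le\sqrt{n'm}$, we conclude that
\[
\E Z\ge\frac9{16}\cdot\frac{\alpha n'm}{8\max\big(n',\sqrt{n'm}\big)}=\frac9{128}\,\alpha\ell\ge\frac{\alpha\ell}{15}.\qedhere
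\]
\end{proof}

\subsection{Hamming Distance Test}

\begin{proof}[Proof of Lemma~\ref{lem:ham}]
We first turn the difference $\|x-y\|_1-h$ into an inner product. Let $r\in\{0,1\}^N$ have independent bits, each equal to $1$ with probability $(1-e^{-1/L})/2$. Then $\E(-1)^{r\cdot z}=e^{-\|z\|_1/L}$ for every $z\in\{0,1\}^N$. Draw $M=\lceil2(N+2)/(\beta\delta)^2\rceil$ independent copies $r_1,\dots,r_M$. By McDiarmid's inequality, each $z$ violates
\[
\Big|\frac1M\sum_{j=1}^M(-1)^{r_j\cdot z}-e^{-\|z\|_1/L}\Big|\le\beta\delta
\]
with probability at most $2e^{-N-2}<2^{-N}$. So some choice of $r_1,\dots,r_M$ works for all $z$, and we make it part of the protocol.

Let $c=e^{-h/L}\in[1/e,1]$. Alice knows the first of the following unit vectors, and Bob knows the second:
\begin{align*}
\ket u&=\frac1{\sqrt{1+c}}\Big(\sqrt c\,\ket0+\frac1{\sqrt M}\sum_{j=1}^M(-1)^{r_j\cdot x}\ket j\Big),\\
\ket v&=\frac1{\sqrt{1+c}}\Big(\sqrt c\,\ket0-\frac1{\sqrt M}\sum_{j=1}^M(-1)^{r_j\cdot y}\ket j\Big).
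\end{align*}
Write their inner product as $\sin\theta$ with $|\theta|\le\pi/2$. Taking $z=x\oplus y$ above gives
\[
\sin\theta=\frac{e^{-h/L}-e^{-\|x-y\|_1/L}+\eta}{1+c}\qquad\text{for some }|\eta|\le\beta\delta.
\]
In case (a), $|\sin\theta|\le2\beta\delta$. In case (b),
\[
\frac\delta{10}\le\frac{e^{-1}(1-e^{-\delta})-\beta\delta}2\le\sin\theta\le\frac12+\beta,
\]
so $\cos\theta\ge1/2$ and $\sin2\theta\ge\delta/10$.

It remains to tell these two situations apart. Let $K=\lceil50/\delta\rceil$, and consider the following trial.

\begin{algorithm}[H]
\caption{\bf One Trial}
\begin{algorithmic}[1]
\State Alice prepares $\ket u$, draws $k$ uniformly from $[K]$, and sends $k$ to Bob.
\State Repeat $k$ times: Alice sends the register to Bob, who applies $2|v\rangle\langle v|-I$ and returns it; Alice then applies $2|u\rangle\langle u|-I$.
\State Alice measures whether the register is in state $\ket u$. If it is, the trial passes.
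\end{algorithmic}
\end{algorithm}

The vectors $\ket u$ and $\ket v$ form an angle $\pi/2-\theta$, so the product of the two reflections rotates their plane by $\pi-2\theta$. Given $k$, the trial therefore passes with probability $\cos^2(2k\theta)$. In case (a), it fails with probability at most
\[
\max_{k\in[K]}\sin^2(2k\theta)\le(2K\sin\theta)^2\le(204\beta)^2<0.001.
\]
In case (b), summing a geometric series shows that it passes with probability
\[
\frac12+\frac1{2K}\,\mathrm{Re}\sum_{k=1}^Ke^{4\mathrm ik\theta}\le\frac12+\frac1{2K\sin2\theta}\le0.6.
\]
The players run five trials and answer (a) if all of them pass. The error probability is at most $0.005$ in case (a) and at most $0.6^5<0.08$ in case (b). The cost is $O(K\log M)=O(\delta^{-1}\log(2N/\delta))$ qubits.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Quantum Lower Bound}

This section proves Theorem~\ref{th:lb}. Fix a protocol for \CTs{} that exchanges $Q$ qubits. We use two standard facts.
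\begin{itemize}
\item \emph{Factorization}~\cite{LS09}. For any $Q$-qubit protocol, possibly with prior entanglement, there are real vectors $A(a)$ and $B(b)$ of Euclidean norm at most $2^Q$ such that the acceptance probability on inputs $(a,b)$ is $\langle A(a),B(b)\rangle$.
\item \emph{Bernstein's inequality}~\cite{BE95}. If a real polynomial $g$ of degree at most $d$ satisfies $|g|\le G$ on $[-R,R]$, then $|g'(z)|\le dG/\sqrt{R^2-z^2}$ for $-R<z<R$.
\end{itemize}

\subsection{Hard Distributions}

Put
\[
\tau=t/n,\qquad w=\gamma^2,\qquad \rho=\tau/w\le10^{-6},\qquad a_\pm=3\tau(1\pm2\epsilon)\in[0,w/2].
\]
We define Experiments $0$ and $1$. Independently for each $i\in[n]$, choose intensities $\lambda_i,\lambda_i'$ as follows. With probability $\rho$, both are $w$. Otherwise both are uniform in $\{a_-,a_+\}$; they are independent in Experiment $0$ and equal in Experiment $1$.

Alice then receives $U_i\sim\mathrm{Poi}(\lambda_i)$ copies of each $i$, and Bob receives $V_i\sim\mathrm{Poi}(\lambda_i')$ copies, all independently. Each player shuffles these items and uses the first $t$ as input to the protocol, or uses a fixed input if there are fewer than $t$. Let $\Pi(U,V)$ be the probability that the output is ``SAME''. Averaging the factorization over the two shuffles, we can write $\Pi(U,V)=\langle A(U),B(V)\rangle$ with vectors of norm at most $2^Q$.

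\begin{lemma}\label{lem:adv}
The probability of ``SAME'' in Experiment $1$ exceeds that in Experiment $0$ by at least $1/4$.
\end{lemma}

\begin{proof}
The sums $\Lambda=\sum_i\lambda_i$ and $\Lambda'=\sum_i\lambda_i'$ have mean $t+3t(1-\rho)\in[3.9t,4t]$. Their terms are independent and lie in $[0,1]$, so their variances are at most $4t$. In Experiment $0$, the sets $\{i:\lambda_i>\lambda_i'\}$ and $\{i:\lambda_i<\lambda_i'\}$ have binomial sizes with mean $(1-\rho)n/4$. By Chebyshev's inequality, except with probability $O(1/t)$, we have $\Lambda,\Lambda'\in[3t,4.5t]$ and, in Experiment $0$, both sets have size at least $n/5$.

Fix such intensities. Except with probability $O(1/t)$, both players receive at least $t$ items. Conditioned on this, their inputs are independent samples from $p=\lambda/\Lambda$ and $q=\lambda'/\Lambda'$. The promise holds, because~\eqref{ic} gives
\[
\|p\|_2^2\le w/\Lambda\le\gamma^2/t\le(\gamma t\epsilon^2/n)^2.
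\]
In Experiment $1$ we have $p=q$. In Experiment $0$, assume by symmetry that $\Lambda\le\Lambda'$. Then $p_i-q_i\ge(\lambda_i-\lambda_i')/\Lambda$, so
\[
\|p-q\|_1=2\sum_i\max(p_i-q_i,0)\ge2\cdot\frac n5\cdot\frac{12\epsilon\tau}{4.5t}\ge\epsilon.
\]
The two probabilities thus differ by at least $1/3-O(1/t)$, which is at least $1/4$ because $t\ge C$.
\end{proof}

\subsection{Main Technical Result}

Let $\nu_a(j)=e^{-a}a^j/j!$ be the Poisson law, and put $\bar\nu=(\nu_{a_+}+\nu_{a_-})/2$ and $\sigma=(\nu_{a_+}-\nu_{a_-})/2$. For $z\in\mathbb C$, define
\[
\mu_z=\rho\,\nu_w\otimes\nu_w+(1-\rho)\big(\bar\nu\otimes\bar\nu+z\,\sigma\otimes\sigma\big),\qquad f(z)=\sum_{U,V}\Pi(U,V)\prod_{i=1}^n\mu_z(U_i,V_i).
\]
For $z\in\{0,1\}$, the pairs $(U_i,V_i)$ in Experiment $z$ are independent with law $\mu_z$. So $f$ is a real polynomial, and $f(1)-f(0)\ge1/4$ by Lemma~\ref{lem:adv}.

\begin{lemma}\label{lem:poly}
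Let $R=1/(2000\epsilon^2\rho)$. Then $|f|\le1$ on the interval $[-R,R]$, and $|f|\le4^Q$ on the complex disc $|z|\le2R$.
\end{lemma}

\begin{proof}
We have $\frac{d}{da}\nu_a(j)=\nu_a(j-1)-\nu_a(j)$, where $\nu_a(-1)=0$. For $0\le a\le w/2$, both terms lie in $[0,w^{j-1}/j!]$, since $w\le1$ and $j2^{1-j}\le1$. As $\nu_w(j)\ge e^{-1}w^j/j!$, it follows that
\begin{equation}\label{eq:sigma}
|\sigma(j)|\le6\epsilon\tau\,\frac{w^{j-1}}{j!}\le17\epsilon\rho\,\nu_w(j).
\end{equation}
Note that $289\epsilon^2\rho|z|<1/e$ whenever $|z|\le2R$. For $z\in[-R,R]$, the term $z\,\sigma\otimes\sigma$ is therefore dominated in absolute value by $\rho\,\nu_w\otimes\nu_w$. Since $\sigma$ sums to zero, $\mu_z$ is then a probability distribution, and $0\le f(z)\le1$.

For the second claim, let $\nu=\rho\nu_w+(1-\rho)\bar\nu$ and rewrite
\[
\mu_z=\nu\otimes\nu+\rho(1-\rho)\,(\nu_w-\bar\nu)\otimes(\nu_w-\bar\nu)+z(1-\rho)\,\sigma\otimes\sigma.
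\]
The matrix $T_z(j,k)=\mu_z(j,k)/\sqrt{\nu(j)\nu(k)}$ is thus a sum of three rank-one operators on square-summable sequences. The first is the orthogonal projection onto the unit vector $\sqrt\nu$. The other two annihilate $\sqrt\nu$ and preserve its orthogonal complement, because $\nu_w-\bar\nu$ and $\sigma$ sum to zero. The norm of the second is
\[
\rho(1-\rho)\sum_j\frac{(\nu_w(j)-\bar\nu(j))^2}{\nu(j)}=1-\sum_j\frac{\nu_w(j)\bar\nu(j)}{\nu(j)}\le1-\nu_w(0)\le1-\frac1e.
\]
Here the equality comes from $\rho(1-\rho)(\nu_w-\bar\nu)^2=(\nu_w-\nu)(\nu-\bar\nu)$, and the next step keeps only the term $j=0$, where $\bar\nu(0)\ge\nu(0)$. By~\eqref{eq:sigma} and $\nu\ge\rho\nu_w$, the norm of the third is at most
\[
|z|\sum_j\frac{\sigma(j)^2}{\nu(j)}\le289\epsilon^2\rho|z|<\frac1e.
\]
Hence $T_z$, and so also $T_z^{\otimes n}$, has operator norm at most $1$ when $|z|\le2R$. Apply this to each coordinate $s$ of the vectors $A$ and $B$, multiplied by $\sqrt{\nu^{\otimes n}}$. With expectations taken under $\nu^{\otimes n}$, we obtain
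\[
|f(z)|\le\sum_s\sqrt{\E A_s(U)^2}\,\sqrt{\E B_s(V)^2}\le\sqrt{\E\|A(U)\|_2^2}\,\sqrt{\E\|B(V)\|_2^2}\le4^Q.\qedhere
\]
\end{proof}

\subsection{Degree Reduction}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
By Lemma~\ref{lem:poly} and Cauchy's estimates, the coefficient of $z^k$ in $f$ has absolute value at most $4^Q(2R)^{-k}$. Let $g$ consist of the terms of $f$ of degree at most $d=2Q+5$. On $[-R,R]$ we have $|f-g|\le4^Q2^{-d}=1/32$, and so $|g|\le33/32$. Since $R\ge2000$, Bernstein's inequality gives $|g'|\le2d/R$ on $[0,1]$. Therefore
\[
\frac14-\frac1{16}\le g(1)-g(0)\le\frac{2(2Q+5)}R.
\]
Using $R\ge2000$ again, we get $Q=\Omega(R)=\Omega\big(\gamma^2n/(t\epsilon^2)\big)$.
\end{proof}

\end{document}
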